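\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}

\begin{document}

\title[The Assouad dimension formula for self-similar sets with overlaps]{A short proof of the Assouad dimension formula for self-similar sets with overlaps in $\rr^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia proved that if $V$ is a subspace of the span of the overlapping directions of a self-similar set $F\subset\rr^d$, then the Assouad dimension of $F$ equals $\dim V$ plus the Assouad dimension of the projection of $F$ onto $V^\perp$, and that the second term is positive when $V\ne\rr^d$. We give a short and self-contained proof of this theorem. It rests on one observation: every magnification of $F$ lies in a larger one which almost contains a small translate of it in a prescribed overlapping direction.
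\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal S=\{S_1,\ldots,S_m\}$ be an iterated function system (IFS) of similarities $S_i(x)=c_iO_ix+b_i$ of $\rr^d$, with $0<c_i<1$ and $O_i$ orthogonal. Its attractor, the non-empty compact set satisfying $F=\bigcup_iS_i(F)$, is called self-similar. A \emph{word} is a finite sequence $\alpha=i_1\cdots i_n$ of indices, and we write $S_\alpha=S_{i_1}\circ\cdots\circ S_{i_n}$ for the corresponding similarity, $c_\alpha$ for its ratio and $O_\alpha$ for its orthogonal part. The empty word is allowed and gives the identity $I$.

We are concerned with the \emph{Assouad dimension}. Write $B(x,R)$ for a closed ball and $N_r(A)$ for the least number of closed balls of radius $r$ that cover $A$. For a non-empty set $X\subset\rr^d$, bounded or not, $\dim_AX$ is the infimum of the exponents $s$ for which there is a constant $C$ with
\begin{equation}\label{eq:assouad}
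N_r\bigl(X\cap B(x,R)\bigr)\le C(R/r)^s\qquad\text{for all }x\in X\text{ and }0<r<R.
\end{equation}
See \cite{Fr21} for background.

Assume throughout that $F$ lies in no hyperplane. The IFS has the \emph{weak separation property} of Lau and Ngai \cite{LN} and Zerner \cite{Ze} if $I$ is isolated among the maps $S_\alpha^{-1}\circ S_\beta$. Fraser, Henderson, Olson and Robinson \cite{FHOR} showed that $\dim_AF$ equals the Hausdorff dimension of $F$ when this property holds, and that $\dim_AF\ge1$ when it fails. On the line this is a dichotomy, which was extended to graph directed sets in \cite{FO} and to self-conformal sets in \cite{AKT}. In higher dimensions Garc\'ia \cite{Ga} replaced the lower bound by an exact formula. The purpose of this note is to give a simpler proof of his theorem.

\subsection{Overlapping directions and statement of the main result}

We use $\|\cdot\|$ for both the Euclidean norm and the operator norm, and $\|\cdot\|_\infty$ for the supremum norm on $[0,1]^d$. The following definition is from \cite{Ga}.

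\begin{definition}\label{def:direction}
A unit vector $\omega$ is an \emph{overlapping direction} for $\mathcal S$ if there are a point $a\in F$, a radius $\rho>0$ and words $\alpha_k,\beta_k$ such that the affine maps $\Phi_k=S_{\alpha_k}^{-1}\circ S_{\beta_k}-I$ satisfy
\begin{equation}\label{eq:direction}
0<\|\Phi_k\|_\infty\to0,\qquad
\rho\|D\Phi_k\|\le\min_{x\in B(a,\rho)}\|\Phi_k(x)\|,\qquad
\frac{\Phi_k(a)}{\|\Phi_k(a)\|}\to\omega.
\end{equation}
The linear span of the overlapping directions is denoted by $V_{\mathcal S}$.
\end{definition}

The first two conditions force $\Phi_k(a)\neq0$. In \cite{Ga} the vector $\omega$ may be any limit point of the last sequence, which is the same definition after passing to a subsequence. Under the weak separation property there are no overlapping directions, and $V_{\mathcal S}=\{0\}$.

The union of two systems with attractor $F$ again has attractor $F$, so among the spaces $V_{\mathcal S}$ arising from such systems there is a largest one. It is denoted by $V_{\mathcal O}$, and $\dim_OF=\dim V_{\mathcal O}$ is the \emph{overlapping dimension} of $F$. Let $\pi_U$ be the orthogonal projection onto a subspace $U$.

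\begin{theorem}[Garc\'ia {\cite[Theorem 1.4]{Ga}}]\label{thm:main}
Suppose that the attractor $F\subset\rr^d$ of $\mathcal S$ lies in no hyperplane. Then every subspace $V$ of $V_{\mathcal S}$ satisfies
\begin{equation}\label{eq:formula}
\dim_AF=\dim V+\dim_A\pi_{V^\perp}(F),
\end{equation}
and $\dim_AF>\dim V$ if $\dim V<d$. In particular,
\begin{equation}\label{eq:intrinsic}
\dim_AF=\dim_OF+\dim_A\pi_{V_{\mathcal O}^\perp}(F).
\end{equation}
\end{theorem}

\subsection{Tangent structure}

Write $[A]_\epsilon$ for the closed $\epsilon$-neighbourhood of $A$, and $A+A'$ for the sumset. We obtain \eqref{eq:formula} from the following one-sided form of the weak tangent theorem \cite[Theorem 1.9]{Ga}.

\begin{theorem}\label{thm:tangent}
For every bounded set $K\subset V_{\mathcal S}$ and every $\epsilon>0$ there is a similarity $T$ such that $F+K\subset[T(F)]_\epsilon$.
\end{theorem}

The basic device comes from \cite[Section 3]{FHOR}: conjugating $S_{\alpha_k}^{-1}\circ S_{\beta_k}$ by a suitable $S_\mu$ turns it into an approximate translation whose length can be prescribed up to a bounded factor. In \cite{FHOR} and \cite{Ga} these translations are used to move a point, one step at a time. To fill a parallelotope, the proof in \cite{Ga} leads the point back and forth along a comb-shaped path, built by induction on the dimension. A second argument makes the path uniform in the starting point. A third shows that every unit vector of $V_{\mathcal S}$ is an overlapping direction, in order to reach an arbitrary subspace $V$.

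Here each step moves a whole magnification $S_\nu^{-1}(F)$ instead of a point. Everything constructed so far is then carried along by the next step, so sweeping once in each direction of a basis fills the parallelotope. Since the edges can have any length, one basis of $V_{\mathcal S}$ serves for all subspaces. The path, the uniformity argument and the structure theory of $V_{\mathcal S}$ are therefore not needed. Rotations are handled by the recurrence of the powers of a single matrix, in place of a net in the group generated by the $O_i$.

The deduction of Theorem \ref{thm:main} keeps two ideas of \cite{Ga}: comparing $F$ with a sumset, and a branching argument for the strict inequality. All the steps are proved below, and no result of \cite{FHOR} or \cite{Ga} is assumed.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} records the elementary facts we use. Theorem \ref{thm:tangent} is proved in Section \ref{sec:tangent} and Theorem \ref{thm:main} in Section \ref{sec:main}. Statements in \cite{Ga} are numbered as in the arXiv version.

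\section{Preliminaries}\label{sec:prelim}

We need only two properties of the attractor.
\begin{itemize}
\item[(a)] $S_\nu(F)\subset F$ for every word $\nu$.
\item[(b)] Every ball centred in $F$ contains $S_\gamma(F)$ for some non-empty word $\gamma$.
\end{itemize}
For a word $\nu$, define the \emph{magnification}
\[
E_\nu=S_\nu^{-1}(F).
\]
It is a similar copy of $F$. As in the usual blow-up construction for self-similar sets (see \cite{St}), property (a) makes these sets increase when the word is extended to the left:
\begin{equation}\label{eq:nested}
E_\nu\subset E_{\eta\nu}\qquad\text{for all words }\eta,\nu.
\end{equation}

We also use the classical almost periodicity of rotations.

\begin{lemma}\label{lem:return}
Let $O$ be an orthogonal matrix and $\epsilon>0$. The integers $n\ge1$ with $\|O^n-I\|\le\epsilon$ form an infinite sequence with bounded gaps.
\end{lemma}

\begin{proof}
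The set $\{O^n:n\in\zz\}$ is totally bounded, so there is $M$ such that every $O^n$ is within $\epsilon$ of some $O^j$ with $|j|\le M$. Then $\|O^{n-j}-I\|=\|O^n-O^j\|\le\epsilon$. Hence, for every $n>M$, the interval $[n-M,n+M]$ contains one of the required integers.
\end{proof}

\section{Proof of Theorem \ref{thm:tangent}}\label{sec:tangent}

The next lemma performs one step. It matters that the lower bound $\kappa$ for the length of the step does not depend on the word $\nu$.

\begin{lemma}\label{lem:step}
Let $\omega$ be an overlapping direction and $\epsilon>0$. There is $\kappa>0$ such that for every word $\nu$ one can find a word $\nu'$ and a number $t\in[\kappa,\epsilon]$ with
\[
E_\nu\subset E_{\nu'}\qquad\text{and}\qquad E_\nu+t\omega\subset[E_{\nu'}]_{4\epsilon t}.
\]
\end{lemma}

\begin{proof}
Take $a,\rho,\alpha_k,\beta_k,\Phi_k$ from Definition \ref{def:direction} and put $\delta_k=\|\Phi_k(a)\|$. By \eqref{eq:direction} we have $0<\delta_k\to0$, $\rho\|D\Phi_k\|\le\delta_k$ and $\Phi_k(a)/\delta_k\to\omega$. So for all large $k$,
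\begin{equation}\label{eq:constant}
\|\Phi_k(y)-\delta_k\omega\|\le2\epsilon\delta_k\qquad\text{for }y\in B(a,\epsilon\rho).
\end{equation}
Fix a non-empty word $\gamma$ with $S_\gamma(F)\subset B(a,\epsilon\rho)$. By Lemma \ref{lem:return}, the set $\mathcal N=\{n\ge1:\|O_\gamma^n-I\|\le\epsilon\}$ is infinite and its gaps are at most some $N$. Put $\kappa=\epsilon c_\gamma^N$.

Now let $\nu$ be given. By \eqref{eq:nested} it is enough to prove the claim for a power of $\nu$, so by Lemma \ref{lem:return} we may assume that $\|O_\nu-I\|\le\epsilon$. Consider the numbers
\[
\frac{\delta_k}{c_\gamma^nc_\nu},\qquad n\in\mathcal N.
\]
Fix $k$ so large that \eqref{eq:constant} holds and the first of these numbers is at most $\epsilon$. They increase to infinity with consecutive ratios at most $c_\gamma^{-N}$, so one of them lies in $[\kappa,\epsilon]$. Call it $t$, and with the corresponding $n$ put $\mu=\gamma^n\nu$ and $\nu'=\alpha_k\mu$. Then
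\begin{equation}\label{eq:choice}
t=\delta_k/c_\mu,\qquad\|O_\mu-I\|\le2\epsilon,\qquad E_\nu\subset E_{\nu'}.
\end{equation}

Let $x\in E_\nu$. Since $S_\nu(x)\in F$, the point $y=S_\mu(x)$ lies in $S_\gamma(F)\subset F\cap B(a,\epsilon\rho)$. Thus $S_{\beta_k}(y)\in F$, and $E_{\nu'}$ contains the point
\[
x'=S_{\nu'}^{-1}\bigl(S_{\beta_k}(y)\bigr)=S_\mu^{-1}\bigl(y+\Phi_k(y)\bigr)=x+c_\mu^{-1}O_\mu^{-1}\Phi_k(y).
\]
By \eqref{eq:constant} and \eqref{eq:choice},
\[
\|x'-x-t\omega\|=\|c_\mu^{-1}\Phi_k(y)-tO_\mu\omega\|
\le c_\mu^{-1}\|\Phi_k(y)-\delta_k\omega\|+t\|\omega-O_\mu\omega\|\le4\epsilon t.\qedhere
\]
\end{proof}

Repeating the step sweeps a magnification along a segment.

\begin{lemma}\label{lem:sweep}
Let $\omega$ be an overlapping direction and $L,\theta>0$. For every word $\nu$ there is a word $\nu'$ with $E_\nu+[0,L]\omega\subset[E_{\nu'}]_\theta$.
\end{lemma}

\begin{proof}
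Choose $\epsilon>0$ with $\epsilon+4\epsilon(L+\epsilon)\le\theta$. Starting from $\nu_0=\nu$, apply Lemma \ref{lem:step} repeatedly to obtain words $\nu_1,\nu_2,\ldots$ and numbers $t_1,t_2,\ldots\in[\kappa,\epsilon]$. Put $s_0=0$ and $s_j=t_1+\cdots+t_j$. The sets $E_{\nu_j}$ increase, and induction on $j$ gives
\[
E_\nu+s_j\omega\subset[E_{\nu_j}]_{4\epsilon s_j}.
\]
Since $t_j\ge\kappa$, there is a first $n$ with $s_n\ge L$, and then $s_n\le L+\epsilon$. Every point of $[0,L]$ is within $\epsilon$ of one of $s_0,\ldots,s_n$, so $\nu'=\nu_n$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tangent}]
We may assume that $V_{\mathcal S}\ne\{0\}$. Choose a basis $\omega_1,\ldots,\omega_q$ of $V_{\mathcal S}$ consisting of overlapping directions. For $L$ large enough, the parallelotope
\[
W=[0,L]\omega_1+\cdots+[0,L]\omega_q
\]
contains a translate $K+v$ of $K$. Start from the empty word, whose magnification is $F$, and apply Lemma \ref{lem:sweep} with $\theta=\epsilon/q$ to $\omega_1,\ldots,\omega_q$ in turn. This gives a word $\nu$ with $F+W\subset[E_\nu]_\epsilon$. Take $T(x)=S_\nu^{-1}(x)-v$.
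\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be a subspace of $V_{\mathcal S}$, and write $p=\dim V$, $\pi=\pi_{V^\perp}$ and $Y=\pi(F)$. We prove that
\[
\dim_AF=\dim_A(F+V)=p+\dim_AY,
\]
and that $\dim_AY>0$ if $p<d$. Formula \eqref{eq:intrinsic} is the case $V=V_{\mathcal S}=V_{\mathcal O}$.

\medskip
\noindent\textbf{Step 1: $\dim_AF=\dim_A(F+V)$.}
One inequality holds because $F\subset F+V$. The other is the standard covering argument for tangents; compare \cite[Proposition 6.1.5]{MT} and \cite[Proposition 3.7]{FHOR}. Suppose that $F$ satisfies \eqref{eq:assouad} with $s$ and $C$. Then so does every similar copy of $F$.

Let $z\in F+V$ and $0<r<R$. The set $A=(F+V)\cap B(z,R)$ lies in $F+K$ for a bounded $K\subset V$, so Theorem \ref{thm:tangent} gives a similar copy $E$ of $F$ with $A\subset[E]_{r/2}$. Pick $x\in E$ within $r/2$ of $z$. Every point of $A$ is within $r/2$ of $E\cap B(x,2R)$, and therefore
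\[
N_r(A)\le N_{r/2}\bigl(E\cap B(x,2R)\bigr)\le4^sC(R/r)^s.
\]

\medskip
\noindent\textbf{Step 2: $\dim_A(F+V)=p+\dim_AY$.}
We have $F+V=V+Y$, which is $\rr^p\times Y$ in suitable orthonormal coordinates. In \eqref{eq:assouad} we may replace $B(x,R)$ by the coordinate cube of side $2R$ centred at $x$, and $N_r$ by the number of half-open cubes of the $r$-grid that meet the set; this affects only the constant. The resulting count for $\rr^p\times Y$ at a point $(v,y)$ is the count for $Y$ at $y$ multiplied by a factor between $(R/r)^p$ and $(4R/r)^p$. The claim follows.

\medskip
\noindent\textbf{Step 3: $\dim_AY>0$ if $p<d$.}
Since $F$ lies in no hyperplane, its width $\max_{x,x'\in F}(x-x')\cdot u$ is a positive continuous function of the unit vector $u$. It is therefore at least $3w$ for some fixed $w>0$. Cover $F$ by finitely many balls of radius $w/2$ centred in $F$, and apply (b) to each. We get a finite set $\mathcal J$ of non-empty words such that every ball $B(x,w)$ with $x\in F$ contains $S_\eta(F)$ for some $\eta\in\mathcal J$. Let $\lambda=\min_{\eta\in\mathcal J}c_\eta<1$, and fix a unit vector $e\in V^\perp$.

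Given a word $\nu$, choose $x,x'\in F$ with $(x-x')\cdot O_\nu^{-1}e\ge3w$, and then $\eta,\eta'\in\mathcal J$ with $S_\eta(F)\subset B(x,w)$ and $S_{\eta'}(F)\subset B(x',w)$. For $y\in S_\eta(F)$ and $y'\in S_{\eta'}(F)$,
\[
\|\pi S_\nu(y)-\pi S_\nu(y')\|\ge\bigl(S_\nu(y)-S_\nu(y')\bigr)\cdot e=c_\nu(y-y')\cdot O_\nu^{-1}e\ge wc_\nu.
\]
So $\pi S_\nu(F)$ contains two sets $\pi S_{\nu\eta}(F)$ and $\pi S_{\nu\eta'}(F)$ at distance at least $wc_\nu$. Branching $n$ times from the empty word, we find $2^n$ points of $Y$ with mutual distances at least $w\lambda^{n-1}$. Hence $N_{w\lambda^n/2}(Y)\ge2^n$ for every $n\ge1$. As $Y$ is bounded, this gives $\dim_AY\ge\log2/\log(1/\lambda)>0$.
\end{proof}

\begin{rem}
The same proof gives the dimension formula and the strict inequality for graph directed sets in \cite[Theorem 6.2]{Ga}. Let $F=F_i$ be the attractor at a vertex $i$ of a strongly connected system, not contained in a hyperplane, and let the words be the closed paths at $i$. These can be concatenated, and they satisfy (a). They also satisfy (b), because every path starting at $i$ can be extended to a closed one. Nothing else about words was used.
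\end{rem}

\end{document}
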